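# Average optimal cost and fluctuations for the repulsive Euclidean TSP in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a trip between two cities costs a negative power $p$ of their distance, the average optimal cost of the random traveling salesman problem is known on a line, for an odd number $N$ of cities. We study this problem in every dimension $d$. For any bounded positive density on a bounded connected domain, we identify the limiting cost per city and the limiting variance, and we prove a central limit theorem. For radial densities both constants are explicit. The finite-size correction is then $\kappa\log N$ with an explicit $\kappa$ for $d=2$, and has order $N^{1-2/d}$ for $d\ge3$. On the line we find the sharp asymptotics in the even case, where an upper bound was known. The methods also cover the maximum traveling salesman problem.

## 1. Introduction

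A random optimization problem can be read as a disordered system, with the optimal cost as its ground-state energy. For the traveling salesman problem (TSP) with independent edge weights, this view led to an exact solution, later made rigorous [1]. Euclidean weights are correlated, and much less is known about them. The constant in the Beardwood–Halton–Hammersley law [2] is unknown for all $d\ge2$. Gaussian fluctuations of the shortest tour were established only recently, in the plane [3].

The line is an exception. Caracciolo, Di Gioacchino, Malatesta and Vanoni [4] described the optimal cycle for the weights $|x-y|^p$ on $[0,1]$ and computed its average cost. For $p<0$ and uniform cities they found $\overline{E_N}/N\to2^{-p}$, with an exact formula for odd $N$. For even $N$ the optimum is one of $N/2$ cycles, a structure also found by Kalmanson [5], and they obtained an upper bound on its average cost. They studied fluctuations only for $p>1$. Caracciolo and Vanoni [6] have since treated the maximum TSP on the line. These solutions rely on the ordering of the cities.

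Here we show that the regime $p<0$ remains solvable without that ordering. We prove three main results.

- In every dimension the optimal cost is self-averaging and asymptotically Gaussian, with mean and variance given by a single function on the domain (Propositions 3.2 and 4.3).
- For radial densities this function is explicit. We determine the finite-size correction to leading order for $d=2$, and up to constants for $d\ge3$ (Propositions 3.3 and 4.1).
- For $d=1$ and even $N$, the bound of [4] exceeds the true average by an explicit term of order $(\log N)^4/N^3$ (Proposition 4.2).

Several ingredients come from earlier work. The limiting problem is optimal transport with a repulsive cost. Its radial solution is due to Seidl [7] and was proved in [8], and truncating the cost near the diagonal is a known device [9]. Dual bounds for longest planar tours appear in [10]. Linearizing a transport cost with the Efron–Stein inequality is the method of del Barrio and Loubes [11]. The logarithm in planar bipartite matching was predicted in [12], proved in [13], and carried over to bipartite tours in [14, 15].

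The closest result to our logarithmic correction is that of Xu [16]. It treats the matching of two independent samples, including the constant term, when the optimal map is a smooth diffeomorphism. Here there is one sample, the solution must be a single cycle, and the optimal map is singular: it spreads the center of the disc over the whole boundary.

Section 2 fixes the model, Section 3 describes the optimal cycles, and Section 4 gives their average cost and fluctuations. Section 5 concludes, and the proofs are in the appendices.

## 2. The problem

Let $\Omega\subset\mathbb R^d$ be bounded, open and connected, with closure $K$. The cities $X_1,\dots,X_N$ are independent with law $\mu=\rho\,dx$. The density $\rho$ is bounded, positive almost everywhere on $\Omega$, and zero elsewhere. The optimal cost is

$$E_N=\min_{h}\sum_{\{i,j\}\in h}f(|X_i-X_j|),\qquad f(s)=\begin{cases}s^p,&p<0,\\-s^p,&p>0,\end{cases}$$

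where $h$ ranges over the Hamiltonian cycles of the complete graph. For $p<0$ this is the problem of [4]. For $p>0$ we have changed the sign, so that $-E_N$ is the cost of the maximum TSP. In both cases $f$ is decreasing, and we call the problem *repulsive*. For $p<1$ the function $f$ is also strictly convex:

$$f'(s)=-|p|s^{p-1},\qquad f''(s)=|p|(1-p)s^{p-2}.$$

We always assume $p\neq0$. A bar denotes the average over the cities, and $C$ denotes constants independent of $N$.

## 3. Optimal cycles on the complete graph

### 3.1. Absence of short edges

For $\delta>0$ define the truncated weight $c_\delta(x,y)=f(\max\{|x-y|,\delta\})$.

**Proposition 3.1.** *Let $p<1$. There is $\vartheta=\vartheta(p)\in(0,1)$ with the following property. Suppose that every ball of radius $2\ell$ contains fewer than $N/2$ cities, and let $\delta\le\vartheta\ell$. Then the weights $f$ and $c_\delta$ have the same optimal cycles, and these contain no edge shorter than $\delta$.*

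The proof, in Appendix A.1, exchanges a short edge with a distant one. It lets us work with a continuous weight.

### 3.2. General densities

Let

$$e_*=\inf_\gamma\int f(|x-y|)\,d\gamma(x,y),$$

where both marginals of $\gamma$ equal $\mu$. A *potential* is a continuous function $u$ on $K$ such that

$$u(x)+u(y)\le f(|x-y|)\quad\text{for all }x,y\in K,\qquad 2\int u\,d\mu=e_* .\tag{1}$$

Every city lies on two edges of a cycle. Therefore

$$E_N=2\sum_{i=1}^Nu(X_i)+R_N,\qquad \overline{E_N}=Ne_*+\overline{R_N},\tag{2}$$

where $R_N\ge0$ is the optimal cost for the weights $f(|x-y|)-u(x)-u(y)$.

**Proposition 3.2.** *For every $d\ge1$ and $p\ne0$ there is exactly one potential, and it is not constant. Moreover $\overline{R_N}=o(N)$, so that $\overline{E_N}/N\to e_*$.*

Thus all but $o(N)$ edges of the optimal cycle nearly saturate the inequality in (1). The proof is in Appendices A.2 and A.3.

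### 3.3. Radial densities

By the *radial case* we mean that $p<1$, that $\Omega$ is the unit ball, and that $\rho=\rho(|x|)$ is continuous and positive on $K$. Let $r(t)$ be the radius of the centered ball of mass $t$, and put

$$D(t)=r(t)+r(1-t).$$

Write $x=r(t)\omega$ with $|\omega|=1$. Then $\mu$ becomes the uniform measure on $M=[0,1]\times S^{d-1}$. It is preserved by the involution

$$T(t,\omega)=(1-t,-\omega).$$

The next statement is the known solution [7, 8]. We derive it in Appendix B.1 in the quantitative form that we need.

**Proposition 3.3.** *In the radial case, $u(r(t)\omega)=U(t)$, where*

$$U(t)=\tfrac12f(D(\tfrac12))+\int_{1/2}^tf'(D(s))\,r'(s)\,ds,\qquad\text{and}\qquad e_*=\int_0^1f(D(t))\,dt .$$

*For $0<|x|<1$, equality holds in (1) exactly when $y=Tx$.*

For $d=1$, the map $T$ shifts the quantiles by one half, as the cycles of [4] do. For $d\ge2$, the optimal cycle jumps between opposite directions and between complementary radii.

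## 4. Analytical results

### 4.1. Evaluation of the average costs

**Proposition 4.1.** *Consider the radial case. If $d=2$, then*

$$\overline{E_N}=Ne_*+\kappa\log N+o(\log N),\qquad
\kappa=\frac{|p|\sqrt{1-p}}{4\pi}\int_0^1\frac{D(t)^{p-2}\,dt}{\sqrt{\rho(r(t))\,\rho(r(1-t))}} .\tag{3}$$

*If $d\ge3$, then for large $N$*

$$C^{-1}N^{1-2/d}\le\overline{E_N}-Ne_*\le CN^{1-2/d}.$$

The idea is that applying $T$ to the outer half of the cities produces a bipartite problem with a locally quadratic weight. Appendix B builds a cycle in this way and proves a matching lower bound for all cycles.

For uniform cities in the unit ball and $p<0$, the constant found in [4] generalizes to

$$e_*=\int_0^1\left[t^{1/d}+(1-t)^{1/d}\right]^p dt .$$

In the unit disc, the substitution $t=\sin^2\varphi$ gives

$$\overline{E_N}=\left[2-\sqrt2\log(1+\sqrt2)\right]N+\frac{3\log(1+\sqrt2)-\sqrt2}{8}\log N+o(\log N)\qquad(p=-1),$$

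$$\overline{E_N}=\left(\frac\pi2-1\right)N+\frac{\log N}{2\sqrt3}+o(\log N)\qquad(p=-2).$$

We now turn to $N=2m$ uniform cities on $[0,1]$, with $p<1$. Label them in increasing order and read the labels modulo $N$. Start from the $N$ edges $\{i,i+m+1\}$. For $1\le k\le m$, obtain $h^{(k)}$ by the replacement

$$\{k,k+m+1\},\ \{k+1,k+m\}\ \longrightarrow\ \{k,k+m\},\ \{k+1,k+m+1\}.$$

One of these $m$ Hamiltonian cycles is optimal (see [4, Sec. 3.3], [5], and [6] for $0<p<1$). With $\Gamma_k=\Gamma(k+p)/\Gamma(k)$, the average cost of $h^{(m)}$ is

$$B_N=f(1)\,\frac{(m-1)\Gamma_{m-1}+2\Gamma_m+(m-1)\Gamma_{m+1}}{\Gamma_{N+1}} .$$

For $p<0$ this is the upper bound $\overline{E_N[h_2]}$ of [4].

**Proposition 4.2.** *As $N=2m\to\infty$,*

$$\overline{E_N}=B_N-2^{1-p}|p|(1-p)^2\,\frac{w_N}{N^3}\left[1+O\!\left(\frac{\log N}{\sqrt N}\right)\right],$$

*where, with $K_1$ the modified Bessel function,*

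$$w_N=\int_0^\infty2w\left\{1-\left[1-2\sqrt w\,K_1(2\sqrt w)\right]^{m-1}\right\}dw\sim\frac{(\log N)^4}{16}.$$

*The probability that $h^{(m)}$ is not optimal is asymptotic to $(1-p)(\log N)^2/(4N)$.*

The cycle $h^{(m)}$ loses only when the central spacing is unusually small. The calculation is in Appendix C.

### 4.2. Self-averaging property and Gaussian fluctuations

**Proposition 4.3.** *For every $d\ge1$, every $p\ne0$ and every density as in Section 2, we have $\operatorname{Var}R_N=o(N)$. Consequently, with $\sigma^2=4\operatorname{Var}u(X_1)>0$,*

$$\frac{\operatorname{Var}E_N}{N}\to\sigma^2,\qquad\frac{E_N-\overline{E_N}}{\sqrt N}\ \Longrightarrow\ \mathcal N(0,\sigma^2).$$

The difficulty is to move one city across the domain without breaking the cycle. In Appendix A.3 we do so by letting a chain of cities take each other's places. The extra reduced cost telescopes, and no differentiability of $u$ is needed.

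Together with Proposition 4.1 this gives a threshold in the dimension.

**Corollary.** *In the radial case, $(E_N-Ne_*)/\sqrt N\Rightarrow\mathcal N(0,\sigma^2)$ for $d=2,3$. This fails for every $d\ge4$.*

For uniform cities on $[0,1]$ and $p<0$, Proposition 3.3 and a rescaling give $\sigma^2=4^{-p}p^2/3$. For the uniform unit disc and $p=-2$, we get $U(t)=(1-t)/D(t)^2$ and

$$\sigma^2=2\pi-\frac{\pi^2}4-\frac{11}3 .$$

For the maximum TSP with $p\ge1$ and $\rho(x)=\rho(-x)$, convexity shows that $u(x)=-2^{p-1}|x|^p$. Hence $\sigma^2=4^p\operatorname{Var}|X_1|^p$.

## 5. Conclusions

The repulsive Euclidean TSP can be analyzed in every dimension, because one potential controls both its mean and its fluctuations. The combinatorics of the cycle enters only through the remainder $R_N$. For radial densities we have determined the order of $\overline{R_N}$ for all $d\ge2$, and its exact coefficient for $d=2$.

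We have not identified this coefficient for $d\ge3$, or the correction for non-radial densities. The result for even $N$ on the line is a sharp asymptotic formula, not a closed form at fixed $N$.

## Appendix A. Proofs for general densities

### A.1. Proof of Proposition 3.1

Strict convexity gives $f(0^+)+f(2)>2f(1)$. Choose $\vartheta\in(0,1)$ with $f(\vartheta)+f(2+\vartheta)>2f(1)$.

Orient a cycle that is optimal for $c_\delta$, and suppose that it has an edge $x\to y$ shorter than $\delta$. The cities in the ball of center $x$ and radius $2\ell$ touch fewer than $N$ edges. So some edge $x'\to y'$ has both ends outside this ball. Replacing these two edges by $\{x,x'\}$ and $\{y,y'\}$ gives another Hamiltonian cycle.

The new lengths $s,s'$ are at least $\ell$, and $|x'-y'|\le s+s'+\delta$. The cost therefore drops by at least

$$f(\delta)+f(s+s'+\delta)-f(s)-f(s')\ \ge\ f(\delta)+f(2\ell+\delta)-2f(\ell)\ >\ 0 .$$

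The first inequality uses convexity. The second uses monotonicity, homogeneity and the choice of $\vartheta$. This contradicts optimality. Since $c_\delta\le f$, with equality on edges of length at least $\delta$, the two problems have the same optimal cost and cycles. ∎

We also need a moment bound. Let $\mathcal A_\ell$ be the event that some ball of radius $2\ell$ contains at least $N/2$ cities. On this event some city has at least $N/2-1$ others within distance $4\ell$. Hence, for a small fixed $\ell_0$, all $\ell\le\ell_0$ and $N\ge8$,

$$\mathbb P(\mathcal A_\ell)\le N2^N(C\ell^d)^{N/2-1}\le(\ell/2\ell_0)^{N/4}.$$

Outside $\mathcal A_\ell$, the proposition gives $|E_N|\le CN(1+\ell^p)$. Fix $\delta\le\vartheta\ell_0$, and let $\widetilde E_N$ be the optimal cost for $c_\delta$. Then $E_N=\widetilde E_N$ outside $\mathcal A_{\ell_0}$. Summing over the scales $\ell=2^{-j}\ell_0$ gives, for large $N$,

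$$\overline{(E_N-\widetilde E_N)^2}\le CN^22^{-N/4}.\tag{A1}$$

### A.2. Proof of Proposition 3.2, apart from uniqueness

For $p<1$ put $c=c_\delta$, with $\delta\le\vartheta\ell_0$ and $\delta<\frac12\operatorname{diam}K$. For $p\ge1$ put $c(x,y)=f(|x-y|)$ and $\widetilde E_N=E_N$. Let $e_c$ be the transport value for $c$.

Kantorovich duality for a continuous cost on a compact set [17] provides an optimal coupling $\gamma$. It also provides continuous $\phi,\psi$ with $\phi(x)+\psi(y)\le c(x,y)$ and $\int(\phi+\psi)\,d\mu=e_c$. Since $c$ is symmetric, $(\phi+\psi)/2$ is a potential for $c$.

Let $u$ be any potential for $c$, and set

$$\tilde c(x,y)=c(x,y)-u(x)-u(y)\ge0,\qquad\widetilde R_N=\widetilde E_N-2\sum_iu(X_i).$$

The function $\tilde c$ vanishes on the support of $\gamma$. Let $\operatorname{osc}(\varepsilon)$ be its largest variation when each argument moves by at most $\varepsilon$.

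*The remainder is $o(N)$.* Partition $K$ into finitely many Borel sets $V_i$ of diameter at most $\varepsilon$. For each ordered pair $(i,j)$, reserve $\lfloor(1-\varepsilon)N\gamma(V_i\times V_j)/2\rfloor$ cities in $V_i$ and as many in $V_j$, with all reservations disjoint. This uses at most $(1-\varepsilon)N\mu(V_i)$ cities of $V_i$, so it is possible with probability tending to one.

Visit each reserved pair of groups by an alternating path. Every edge of these paths has $\tilde c\le\operatorname{osc}(\varepsilon)$. Join the paths and the remaining $\varepsilon N+O(1)$ cities in any order. Then

$$\widetilde R_N\le N\operatorname{osc}(\varepsilon)+C\varepsilon N+O(1).$$

Thus the bounded variable $\widetilde R_N/N$ tends to zero in probability and in mean.

*Removing the truncation.* Let $p<1$. Along a subsequence, $\widetilde E_N/N\to e_c$ almost surely. Also, $\mathcal A_{\ell_0}$ occurs only finitely often. Take a weak limit $\gamma'$ of the empirical measures of the oriented edges of the optimal cycles. It has marginals $\mu$, is supported on $\{|x-y|\ge\delta\}$, and has cost $e_c$ for both weights. Hence $e_*=e_c$, and every potential for $c$ satisfies (1).

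Conversely, let $u$ satisfy (1). We claim that $2\max u<f(0^+)$. This is clear for $p<0$. For $0<p<1$ we have $u\le0$, so suppose that $u(x_0)=0$. Then $u(y)\le-|y-x_0|^p$ for all $y$. Equality holds in (1) for $\gamma'$-almost every pair, which forces

$$|x-y|^p\ge|x-x_0|^p+|y-x_0|^p .$$

This is impossible when $x,y\ne x_0$, which proves the claim. So $u$ is a potential for $c_\delta$ once $f(\delta)>2\max u$. From now on we take $\delta$ this small. By (A1), it suffices to prove all statements about $R_N$ for $\widetilde R_N$.

*The potential is not constant.* Every $x\in K$ has a partner $y$ with $\tilde c(x,y)=0$. If $u$ were constant, then $\min_yc(x,y)$ would be constant on $K$, and so would $\max_{y\in K}|x-y|$. But the latter increases when a point $x\in\Omega$ moves directly away from a farthest point. ∎

### A.3. Proof of Proposition 4.3 and of uniqueness

There is $\Lambda<\infty$ such that, for all points involved in $K$,

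$$c(x+v,y)+c(x-v,y)\le2c(x,y)+\Lambda|v|^2 .$$

For $p\ge1$ this follows from concavity. For $p<1$, let $\tilde f$ be smooth, nonincreasing, constant near zero, and equal to $f$ on $[\delta/2,\infty)$. Then $c(x,y)=\min\{f(\delta),\tilde f(|x-y|)\}$, and the inequality is preserved by minima.

Subtracting the potentials and using $\tilde c(x-v,y)\ge0$, we obtain

$$\tilde c(x+v,y)\le2\tilde c(x,y)+\Delta(x,v),\tag{A2}$$

where

$$\Delta(x,v)=2u(x)-u(x+v)-u(x-v)+\Lambda|v|^2 .$$

Let $\widetilde R_N'$ be the remainder after $X_1$ is replaced by an independent copy $X_1'$. The Efron–Stein inequality [18] gives

$$\operatorname{Var}\widetilde R_N\le N\,\overline{(\widetilde R'_N-\widetilde R_N)_+^2}.$$

We have $|\widetilde R'_N-\widetilde R_N|\le2\max\tilde c$. So it suffices to show that $(\widetilde R'_N-\widetilde R_N)_+\to0$ in probability, conditionally on $X_1=x$ and $X_1'=x'$, for fixed $x,x'\in\Omega$. The same bound shows that $\widetilde R_N/N\to0$ in probability under this conditioning.

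Join $x$ to $x'$ by a polygonal line in $\Omega$, and divide each segment into $s$ equal steps. This gives points $x_0=x,\dots,x_k=x'$ and steps $v_j=x_{j+1}-x_j$. For large $s$, the points $x_j-v_j$ also lie in $\Omega$.

On each segment, the second differences of $u$ telescope to two single-step increments. The quadratic terms add up to $O(1/s)$. By continuity of $u$,

$$\Delta_s:=\sum_{j<k}\Delta(x_j,v_j)\longrightarrow0\qquad(s\to\infty).$$

Fix $s$ and $\varepsilon>0$. Call a city *good* if both its edges in the optimal cycle have $\tilde c\le\varepsilon$. At most $2\widetilde R_N/\varepsilon=o(N)$ cities are not good, while the $\varepsilon$-ball around each $x_j$ has positive mass. With probability tending to one, we can therefore choose good cities $z_0,\dots,z_{k-1}$ with $|z_j-x_j|\le\varepsilon$. We can also require that $x,z_0,\dots,z_{k-1}$ be distinct and pairwise non-adjacent in the cycle.

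Set $z_k=x'$. Put $z_0$ in the place of $x$, and put $z_{j+1}$ in the place of $z_j$ for each $j<k$. This only relabels vertices, so it produces a Hamiltonian cycle on the new sample.

The first substitution costs at most $2\operatorname{osc}(\varepsilon)$. If $y$ is a neighbor of $z_j$ in the old cycle, (A2) gives

$$\tilde c(z_{j+1},y)\le\Delta(x_j,v_j)+2\varepsilon+3\operatorname{osc}(\varepsilon).$$

Hence

$$\widetilde R_N'-\widetilde R_N\le2\Delta_s+4k\varepsilon+(6k+2)\operatorname{osc}(\varepsilon).$$

Let $N\to\infty$, then $\varepsilon\to0$, and then $s\to\infty$. This proves $\operatorname{Var}R_N=o(N)$. The remaining assertions follow from (2) and the classical central limit theorem.

Finally, the argument applies to every potential. If $u$ and $u'$ are two potentials, then $\sum_i(u-u')(X_i)$ has variance $o(N)$. So $u-u'$ is constant, and (1) makes that constant zero. ∎

## Appendix B. Finite-size corrections for radial densities

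### B.1. The reduced weight and Proposition 3.3

Differentiation shows that $U(t)+U(1-t)=f(D(t))$. Take $z=(t,\omega)$ and $z'=(t',\omega')$ in $M$. Let $x$ and $y$ be the points with coordinates $z$ and $Tz'$, and put $S=r(t)+r(1-t')$. Then

$$|x-y|^2=S^2-r(t)\,r(1-t')\,|\omega-\omega'|^2 .$$

For $0<t,t'<1$,

$$f(|x-y|)-U(t)-U(1-t')=\big[f(|x-y|)-f(S)\big]+g(t,t'),\tag{B1}$$

where

$$g(t,t')=\int_{t'}^tds\int_{t'}^sds'\,f''\big(r(s)+r(1-s')\big)\,r'(s)\,r'(1-s').$$

Indeed, $g$ and $f(S)-U(t)-U(1-t')$ both vanish at $t=t'$ and have the same derivative in $t$.

Both terms on the right of (B1) are nonnegative, and by continuity this extends to all $t,t'\in[0,1]$. If $t$ or $t'$ lies in $(0,1)$, their sum vanishes only for $z=z'$. Since $T$ preserves $\mu$, Proposition 3.3 follows. ∎

Now let $d\ge2$, and write $q(z,z')=\tilde c(x,y)$. We take $\delta<r(1/4)$, and denote by $|z-z'|$ the product Riemannian distance on $M$. We use three consequences of (B1).

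**(i)** Uniformly for $t$ in compact subsets of $(0,1)$, as $z'\to z$,

$$q(z,z')=(1+o(1))\left[a(t)(t-t')^2+b(t)|\omega-\omega'|^2\right],$$

where

$$a(t)=\tfrac12f''(D)\,r'(t)\,r'(1-t),\qquad b(t)=\frac{|f'(D)|\,r(t)\,r(1-t)}{2D}.$$

Both functions are symmetric under $t\to1-t$. For $d=2$ we have $rr'=1/(2\pi\rho(r))$. So $\sqrt{ab}$ is continuous on $[0,1]$, and $\int_0^1\sqrt{ab}\,dt=\kappa$.

**(ii)** If $t$ or $t'$ lies in $[\eta,1-\eta]$, then $q(z,z')\ge C_\eta^{-1}|z-z'|^2$. This follows from (i), strict positivity and compactness.

**(iii)** If $t,t'\le3/4$, then $q(z,z')\le Ct^{1/d-1}|z-z'|^2$. Indeed, $S\ge r(1/4)$ and the truncated weight is Lipschitz, so the angular term is at most $C|\omega-\omega'|^2$. Also $r'(t)\le Ct^{1/d-1}$, which gives

$$g(t,t')\le C|t-t'|\,|r(t)-r(t')|\le Ct^{1/d-1}|t-t'|^2 .$$

### B.2. Upper bounds

We use two published results about two independent uniform samples of $n$ points each.

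**(a)** In a planar rectangle $Q$, the least sum of squared edge lengths over alternating Hamiltonian cycles has average $(|Q|/\pi+o(1))\log n$ [15, Corollary 1.4].

**(b)** In $[0,1]^d$, for every $\nu\ge1$, the least sum of $\nu$-th powers of edge lengths over perfect bipartite matchings has average at most $Cn\lambda_n^\nu$. Here $\lambda_n=\sqrt{\log n/n}$ for $d=2$ [19], and $\lambda_n=n^{-1/d}$ for $d\ge3$ [20].

The bound (b) also holds for an alternating path through all $2n$ points. To see this, realize the first sample as the image of uniform points of $[0,1]$ under a measure-preserving Peano curve with Hölder exponent $1/d$ [21]. Consecutive points then have distances with $\nu$-th moment $O(n^{-\nu/d})$. Visit them in order, inserting after each one its matched partner.

**The case $d=2$.** Write $\omega=e^{i\theta}$. For even $L\ge4$, divide $[0,1]\times[0,2\pi]$ into a $2L\times L$ grid of equal rectangles. The map $T$ permutes them isometrically.

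We first assign the same number of cities to each rectangle. Take the largest $n$ with $2L^2(n+1)-1\le N$, and keep the first $2L^2(n+1)-1$ cities. Sort them by $t$, and use those whose rank is a multiple of $L(n+1)$ to separate $2L$ rings. In each ring, sort by $\theta$, and use the ranks that are multiples of $n+1$ to separate $L$ groups of $n$ cities. At most $4L^2$ cities belong to no group.

Given the separators, the groups are independent uniform samples in random rectangles. Map each such rectangle affinely onto the corresponding grid rectangle, writing $z\mapsto\hat z$. The resulting groups are independent and uniform.

Let $\xi$ be the largest displacement. The moments of uniform order statistics give $\overline{\xi^\nu}\le C_{L,\nu}N^{-\nu/2}$. Since $\widetilde R_N\le CN$, the event $\xi>1/L$ contributes $o(1)$, and we discard it.

For each grid rectangle $Q\subset\{t\le1/2\}$, let $z$ range over its group, and let $z'$ range over the $T$-images of the group of $TQ$. The points $\hat z,\hat z'$ form two independent uniform samples in $Q$. An alternating path between them defines a path through $2n$ cities with edge weights $q(z,z')$. All these paths and the leftover cities can be joined into one Hamiltonian cycle at an extra cost $O(L^2)$.

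Fix small $\eta,\varepsilon>0$, and take $L$ large. Suppose first that $Q$ meets $\{t\ge\eta\}$, and let $t_Q$ be the $t$-coordinate of its center. By (i),

$$q(z,z')\le(1+\varepsilon)\left[a(t_Q)(\hat t-\hat t')^2+b(t_Q)(\hat\theta-\hat\theta')^2\right]+C_{\eta,\varepsilon}\,\xi^2 .$$

Rescale the two axes and apply (a). The average total cost of these paths is at most

$$(1+\varepsilon+o(1))\sum_Q\frac{\sqrt{a(t_Q)b(t_Q)}\,|Q|}{\pi}\log N .$$

For large $L$, the Riemann sum is at most $2\int_0^{1/2}\sqrt{ab}\,dt+\varepsilon=\kappa+\varepsilon$.

For the rectangles contained in $\{t<\eta\}$, use the paths from (b) with $\nu=6$. They involve at most $\eta N$ points $z$. Separating the points with $t\ge\eta$ from the others, we find

$$\overline{\sum_zt^{-3/4}}\le\eta^{1/4}N+N\int_0^\eta t^{-3/4}dt=5\eta^{1/4}N .$$

Moreover, for large $N$ and with $C$ independent of $L$ and $\eta$,

$$\overline{\sum_{\text{edges}}|z-z'|^6}\le CL^{-4}n\lambda_n^6+C_LN^{-2}\le CN^{-2}(\log N)^3 .$$

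By (iii) and Hölder's inequality, the average cost of these paths is at most

$$C(\eta^{1/4}N)^{2/3}\left(N^{-2}(\log N)^3\right)^{1/3}=C\eta^{1/6}\log N .$$

Letting $\varepsilon,\eta\to0$ gives $\limsup\overline{R_N}/\log N\le\kappa$.

**The case $d\ge3$.** Keep $2n+1\ge N-1$ cities and split them at the median of $t$. Rescale $t$ in both halves, and apply $T$ to the outer half. This gives two independent uniform samples in $[0,1/2]\times S^{d-1}$. The displacement again satisfies $\overline{\xi^\nu}\le CN^{-\nu/2}$, and we discard the event $\xi>1/4$.

This space is the image of a cube under a Lipschitz map that preserves normalized volume. For the sphere, compose a bi-Lipschitz constant-Jacobian map from a cube to a ball [22] with the radial equal-area map onto a hemisphere. Then glue two mirror copies along a face of the cube. So (b) applies.

Take $\nu=2(d+1)$, and use (iii) and Hölder's inequality with exponents $(d+1)/d$ and $d+1$. The weight becomes $t^{-1+1/d^2}$, which is integrable. Hence

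$$\overline{R_N}\le CN^{d/(d+1)}\left(N^{1-\nu/d}+N^{1-\nu/2}\right)^{1/(d+1)}+C\le CN^{1-2/d}.$$

### B.3. Lower bounds

Let $Z_i\in M$ be the coordinates of $X_i$. Orienting the optimal cycle gives a permutation $\chi$ without fixed points such that

$$\widetilde R_N=\sum_iq(Z_i,TZ_{\chi(i)}).\tag{B2}$$

**The case $d\ge3$.** By (ii), each city with $t\in[1/4,3/4]$ contributes at least $C^{-1}\min_{j\ne i}|Z_i-TZ_j|^2$. Given $Z_i$, this minimum exceeds $N^{-2/d}$ with probability at least $(1-C/N)^{N-1}$. Thus $\overline{R_N}\ge C^{-1}N^{1-2/d}$.

**The case $d=2$.** We use a regularized logarithmic test function, in the spirit of [13]. Fix $\eta>0$ and $\varepsilon\in(0,1/2)$. Choose smooth positive functions $\alpha<a$ and $\beta<b$ on $[\eta/2,1-\eta/2]$, and a smooth $\lambda\ge0$ supported in $[\eta,1-\eta]$. Take all three symmetric under $t\to1-t$. Put

$$\|v\|_z^2=\alpha(t)v_t^2+\beta(t)v_\theta^2,$$

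and let $\|\cdot\|_{z,*}$ be the dual norm.

There is $\varepsilon_0>0$ such that every $\phi$ supported in the strip $\{\eta\le t\le1-\eta\}$, with $\|\phi\|_{C^2}\le\varepsilon_0$, satisfies

$$q(z,z')\ge\phi(z)-\phi(z')-\tfrac14\|\nabla\phi(z)\|_{z,*}^2\qquad\text{for all }z,z'.\tag{B3}$$

This is trivial if both points lie outside the strip. Otherwise, if they are a fixed distance apart, it follows from (ii). If they are close, (i) gives

$$q(z,z')\ge\|z-z'\|_z^2+C^{-1}|z-z'|^2,$$

while Taylor's formula gives

$$\phi(z)-\phi(z')\le\|\nabla\phi(z)\|_{z,*}\|z-z'\|_z+C\varepsilon_0|z-z'|^2 .$$

These two inequalities imply (B3) for small $\varepsilon_0$.

Let $\tau=N^{-1/2+\varepsilon}$. Let $\zeta\ge0$ be smooth, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Define

$$G_0(z,w)=-\tfrac12\lambda(t)\,\zeta(|z-w|)\log\left(\|z-w\|_z^2+\tau^2\right),$$

$$G(z,w)=G_0(z,w)-G_0(z,Tw),\qquad\phi(z)=\frac1N\sum_jG(z,Z_j).$$

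The two terms of $G$ have disjoint supports, because $|w-Tw|\ge\pi$. Since $T$ preserves $\mu$, the function $G(z,\cdot)$ and its $z$-derivatives have mean zero.

The $z$-derivatives of $G_0$ of order at most two are bounded by $C(|z-w|^2+\tau^2)^{-1}$. At fixed $z$, each such derivative of $\phi$ is therefore an average of $N$ independent centered variables, each with size and variance at most $C\tau^{-2}$. By Bernstein's inequality, it exceeds a given small constant with probability at most $2\exp(-N^{2\varepsilon}/C)$.

The third derivatives of $\phi$ are at most $C\tau^{-3}$. A union bound over a net of polynomial size then shows that $\|\phi\|_{C^2}\le\varepsilon_0$, except with probability smaller than any power of $N$.

Insert (B3) into (B2). On the exceptional event all terms are polynomially bounded, so

$$\overline{R_N}\ge\overline{\sum_i\big[\phi(Z_i)-\phi(TZ_i)\big]}-\frac14\,\overline{\sum_i\|\nabla\phi(Z_i)\|_{Z_i,*}^2}-o(1).$$

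In the first average only the terms $j=i$ survive. Since $G(z,z)=-G(Tz,z)=\lambda(t)\log(1/\tau)$, this average equals $2\log(1/\tau)\int_0^1\lambda\,dt$.

For the second average, put $s=\|z-w\|_z$. Uniformly in $\tau$,

$$\|\nabla_zG_0(z,w)\|_{z,*}=\lambda\zeta\,\frac{s}{s^2+\tau^2}+O\big(1+\big|\log|z-w|\big|\big).$$

Integrating the square in $w$ against $d\mu=dt\,d\theta/2\pi$ gives $\lambda^2\log(1/\tau)/\sqrt{\alpha\beta}+O(1)$. The second term of $G$ contributes the same amount. Cross terms between different indices $j$ have mean zero, and the terms $j=i$ contribute $O((\log N)^2/N)$. Therefore

$$\overline{R_N}\ge\log\frac1\tau\int_\eta^{1-\eta}\left(2\lambda-\frac{\lambda^2}{2\sqrt{\alpha\beta}}\right)dt-O(1).$$

Divide by $\log N$ and let $N\to\infty$. Then let $\lambda$ approach $2\sqrt{\alpha\beta}$ on $(\eta,1-\eta)$, and let $\alpha\to a$ and $\beta\to b$. We obtain

$$\liminf\frac{\overline{R_N}}{\log N}\ge(1-2\varepsilon)\int_\eta^{1-\eta}\sqrt{ab}\,dt .$$

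Letting $\varepsilon,\eta\to0$ completes the proof of Proposition 4.1. ∎

## Appendix C. The line with even $N$

Let $x_1<\dots<x_N$ be the cities, and let $s_k=x_{k+1}-x_k$. Denote by $g_k$ the cost saved by the replacement that defines $h^{(k)}$. For $k<m$,

$$g_k=\int_0^{s_k}dv\int_0^{s_{k+m}}dv'\,f''(x_{k+m}-x_{k+1}+v+v').$$

For $k=m$ the labels wrap around, and

$$g_m=\int_0^{s_m}\Big[|f'(x_m-x_1+v)|+|f'(x_N-x_{m+1}+v)|\Big]dv .$$

With $g^*=\max_{k<m}g_k$, we have the exact identity

$$\overline{E_N}=B_N-\overline{(g^*-g_m)_+}.\tag{C1}$$

Represent the spacings as $s_k=Y_k/(Y_0+\dots+Y_N)$, with independent exponential variables $Y_k$ of mean one. Put

$$W=\max_{1\le k<m}Y_kY_{k+m},\qquad A=\frac{f''(1/2)}{N^2},\qquad B=\frac{2|f'(1/2)|}{N}.$$

Then $W$ is independent of $Y_m$, and $A/B=(1-p)/N$.

Let $\varepsilon_N=\log N/\sqrt N$. Except with probability smaller than any power of $N$, all partial sums of the $Y_k$ lie within $\sqrt N\log N$ of their means. On this event, every argument of $f'$ and $f''$ above equals $1/2+O(\varepsilon_N)$. Hence

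$$g^*=(1+O(\varepsilon_N))\,AW,\qquad g_m=(1+O(\varepsilon_N))\,BY_m,$$

with deterministic constants in the error terms.

Every edge involved spans at least $m-1$ spacings, so its weight has a bounded second moment for large $N$. By the Cauchy–Schwarz inequality, the exceptional event is negligible in (C1).

For $w\ge0$, integration over $Y_m$ gives

$$\overline{(Aw-BY_m)_+}=Aw-B\left(1-e^{-Aw/B}\right)=\frac{A^2w^2}{2B}+O\!\left(\frac{A^3w^3}{B^2}\right).$$

Also,

$$\mathbb P(Y_1Y_2>w)=\int_0^\infty e^{-y-w/y}dy=2\sqrt w\,K_1(2\sqrt w)=e^{-(2+o(1))\sqrt w}.$$

As $W$ is the maximum of $m-1$ independent such products, it follows that $\overline{W^2}=w_N$. The same tail shows that $W/(\log N)^2\to1/4$, with convergence of all moments.

Bound $(g^*-g_m)_+$ above and below by replacing $A$ and $B$ with $(1\pm C\varepsilon_N)A$ and $(1\mp C\varepsilon_N)B$. This yields

$$\overline{(g^*-g_m)_+}=\frac{A^2}{2B}\,w_N\,(1+O(\varepsilon_N)),\qquad\frac{A^2}{2B}=\frac{2^{1-p}|p|(1-p)^2}{N^3}.$$

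The same comparison gives

$$\mathbb P(g^*>g_m)\sim\frac AB\,\overline W\sim\frac{(1-p)(\log N)^2}{4N}.$$

This proves Proposition 4.2. ∎
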